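\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CI}{\mathrm{CI}}
\newcommand{\TCI}{\mathrm{TCI}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Statistical Significance of Clustering in High Dimension:\\
The Null Limit of the Cluster Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The SigClust test judges a clustering by comparing its 2-means cluster index with that of a sample from one Gaussian distribution. The Theoretical Cluster Index (TCI) of Huang, Liu, Yuan and Marron gives the null value of this index for an infinite sample, and is used to tune the test for high dimensional data. We determine the first order null value of the actual index, uniformly over all dimensions and all covariance matrices. It is given by an explicit variational formula in the eigenvalues, and clusters of equal size always attain it. The formula shows that TCI is accurate exactly when the effective rank of the covariance matrix is negligible compared with the sample size. Outside that range, SigClust based on sample eigenvalues is conservative. We also show that, in a model with one large eigenvalue, SigClust based on soft thresholding rejects a true null hypothesis with probability tending to one, however the threshold is chosen.
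\end{abstract}

\section{Introduction}

A clustering algorithm will divide any data set into groups, including one that has no group structure. In genomics and other fields where variables outnumber observations, chance alone can supply a convincing division. Three questions therefore come before any claim of significance:
\begin{itemize}
\item how tight is the best split of a sample from one Gaussian population?
\item which features of the covariance matrix determine this?
\item which estimates of those features lead to a trustworthy test?
\end{itemize}

Liu et al.\ (2008) introduced SigClust, which simulates the 2-means cluster index under a fitted Gaussian null. The method has been extended to hierarchical clustering by Kimes et al.\ (2017) and to unbalanced clusters by Keefe and Marron (2023). Huang et al.\ (2015) computed the population value of the index, called the Theoretical Cluster Index (TCI), and based a soft thresholding estimate of the null eigenvalues on it. Their formula is closely related to the two principal points of Flury (1990); three points are treated, for the standard Gaussian, by Gou and Long (2026). Chakravarti et al.\ (2019) found the limit law of the index in fixed dimension. These results on the null index do not reach the High Dimensional Low Sample Size (HDLSS) setting for which the test was designed.

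In high dimension the best split is the ground state of a spin glass, and the relevant models have recently been solved. Camilli et al.\ (2026) and Ali et al.\ (2026) obtained Parisi type formulas for the Hopfield model. OpenAI (2026a) treated orthogonally invariant quadratic forms on sign vectors, for a compact limiting spectrum without outliers. Perceptron models are covered by OpenAI (2026b,c) and Chen and Mourrat (2026). The Hopfield and orthogonally invariant formulas are the closest to ours, and we claim no novelty for the sign vector problem in the proportional regime. The cluster index raises three further difficulties. Splits of unequal size do not correspond to sign vectors. The null covariance typically has a few outlying eigenvalues. Finally, $d/n$ need not be bounded.

This paper resolves all three. We find the null value of the cluster index with no assumption on the dimension or the covariance, and show that unequal splits never improve on it to first order. Section \ref{method} reviews SigClust, states the formula and identifies the range of validity of TCI. Section \ref{level} derives the consequences for type-I error, and Section \ref{discussion} contains some discussion. All proofs are in the supplementary material that follows it.

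\section{Methodology}\label{method}

Section \ref{review} fixes notation, Section \ref{main} gives the main result, and Section \ref{regimes} gives explicit bounds and limiting cases.

\subsection{Review of SigClust and the Theoretical Cluster Index}\label{review}

Under the null hypothesis the columns $x_1,\dots,x_n$ of the $d\times n$ data matrix $X$ are independent $N(\mu,\Sigma)$ vectors. Let $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_d)\ne0$ contain the eigenvalues of $\Sigma$ in decreasing order. The cluster index is
\[
\CI=\min_{C_1,C_2}\frac{\sum_{k=1}^2\sum_{i\in C_k}\|x_i-\bar x^{(k)}\|^2}{\sum_{i=1}^n\|x_i-\bar x\|^2},
\]
where the minimum is over splits of $\{1,\dots,n\}$ into two nonempty sets, with means $\bar x^{(1)},\bar x^{(2)}$. Its null law depends only on $n$ and $\Lambda$. SigClust simulates data sets from $N(0,\hat\Lambda)$, for an estimate $\hat\Lambda$. The $p$-value is the fraction of simulated indices that do not exceed the observed one.

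The \emph{sample} method uses the eigenvalues $\tilde\lambda_j$ of the sample covariance matrix (with divisor $n$). The \emph{soft} method uses
\begin{equation}\label{soft}
\hat\lambda_j=(\tilde\lambda_j-\tau-\hat\sigma_N^2)_++\hat\sigma_N^2,
\end{equation}
where $\hat\sigma_N^2$ estimates the noise variance and $\tau\ge0$. The \emph{hard} method is the case $\tau=0$. Huang et al.\ (2015) choose $\tau$ by means of their Theorem 3, which says that the population index is
\begin{equation}\label{tci}
\TCI=1-\frac2\pi\,\frac{\lambda_1}{\tr\Lambda}.
\end{equation}

Formula (\ref{tci}) can be far from the sample index. A random split explains on average the fraction $1/(n-1)$ of the total variation, so $1-\CI\ge1/(n-1)$ for every data set. For $n=100$, $d=1000$ and $\Sigma=I$, this is already more than $15$ times $1-\TCI$.

\subsection{High Dimensional Theoretical Cluster Index}\label{main}

For $\gamma,\Delta\ge0$ and $Z\sim N(0,1)$, define
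\[
T_{\gamma,\Delta}f(x)=\frac1\gamma\log\E\exp\{\gamma f(x+\sqrt\Delta Z)\},
\]
read as $\E f(x+\sqrt\Delta Z)$ when $\gamma=0$. Let $\mathcal X$ be the class of concave, nonincreasing, Lipschitz functions $\chi$ on $[0,1]$ with $\chi(1)=0$. Put $\chi^\circ(\gamma)=\max_{0\le t\le1}\{\chi(t)+\gamma t\}$ and
\begin{equation}\label{S}
S(\chi)=\sup\Big\{2\,\big(T_{\gamma_0,\Delta_0}\cdots T_{\gamma_k,\Delta_k}|\cdot|\big)(0)-\sum_{l=0}^k\Delta_l\,\chi^\circ(\gamma_l)\Big\}.
\end{equation}
The supremum is over $k\ge0$, $0\le\gamma_0\le\dots\le\gamma_k$ and $\Delta_0,\dots,\Delta_k\ge0$. The functional $S$ does not involve $n$, $d$ or $\Lambda$. These enter through
\begin{equation}\label{W}
W_n(\Lambda)=\inf_{\chi\in\mathcal X,\ \lambda_1\chi(0)<1}\Big\{S(\chi)+\frac1n\sum_{j=1}^d\int_0^1\frac{\lambda_j^2\,\chi(t)}{1-\lambda_j\chi(t)}\,dt\Big\}.
\end{equation}

\begin{theorem}\label{t1}
Under the null hypothesis, as $n\to\infty$,
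\begin{equation}\label{htci}
\CI=1-\frac1{n-1}-(1+R_n)\,\frac{W_n(\Lambda)}{\tr\Lambda},
\end{equation}
where $\sup_{d,\mu,\Sigma}P(|R_n|>\eps)\to0$ for every $\eps>0$. The same holds if the minimum defining $\CI$ is restricted to splits with $|C_1|=\lfloor n/2\rfloor$.
\end{theorem}

Theorem \ref{t1} replaces $2\lambda_1/\pi$ in (\ref{tci}) by $W_n(\Lambda)$. The largest eigenvalue acts through the constraint in (\ref{W}), and the bulk of the spectrum through the sum. The error is relative to the last term of (\ref{htci}), so the statement remains informative when that term is much smaller than $1/n$.

\subsection{Bounds and Limiting Regimes}\label{regimes}

Write $s=(\tr\Lambda^2/n)^{1/2}$. Let $\Omega=(A+A^T)/\sqrt2$, where $A$ is $n\times n$ with independent $N(0,1)$ entries. The Sherrington--Kirkpatrick ground state constant (Talagrand, 2006) is
\[
P_*=\lim_{n\to\infty}\frac1{2\sqrt n}\,\E\max_{u\in\{\pm n^{-1/2}\}^n}u^T\Omega u\approx0.7632 .
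\]

\begin{theorem}\label{t2}
(a) For all $n$ and $\Lambda$,
\[
\max\Big\{\frac{2\lambda_1}\pi,\,2P_*s\Big\}\le W_n(\Lambda)\le\inf_{y>\lambda_1}\Big\{\frac{2y}\pi+\frac1n\sum_j\frac{\lambda_j^2}{y-\lambda_j}\Big\}\le\frac{2\lambda_1}\pi+\sqrt{\frac8\pi}\,s .
\]
(b) $W_n\sim2\lambda_1/\pi$ if $s/\lambda_1\to0$, and $W_n\sim2P_*s$ if $\lambda_1/s\to0$.

\noindent(c) Along any sequence of null distributions, $(1-\CI)/(1-\TCI)\to1$ in probability if and only if $\tr\Lambda/(n\lambda_1)\to0$.
\end{theorem}

For fixed $\Lambda$, Theorems \ref{t1} and \ref{t2} return (\ref{tci}). At the other extreme, when $\Sigma=I$ and $d/n\to\infty$, the last term of (\ref{htci}) is asymptotic to $2P_*/\sqrt{nd}$, whereas $1-\TCI=2/(\pi d)$.

\section{Level of the Test}\label{level}

Theorem \ref{t1} is uniform, so it also applies, conditionally on the data, to the simulated samples. Put $\kappa(\Lambda)=nW_n(\Lambda)/\tr\Lambda$. Under the null hypothesis, for any $\eps>0$ and any number of simulations, the $p$-value therefore satisfies
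\begin{equation}\label{crit}
\begin{array}{ll}
p\to0\text{ in probability}&\text{if }P\{\kappa(\hat\Lambda)\le(1-\eps)\kappa(\Lambda)\}\to1,\\[2pt]
p\to1\text{ in probability}&\text{if }P\{\kappa(\hat\Lambda)\ge(1+\eps)\kappa(\Lambda)\}\to1.
\end{array}
\end{equation}
Thus $\kappa$ is the quantity by which eigenvalue estimates should be compared. Huang et al.\ (2015) argued from (\ref{tci}), and observed in simulations, that the sample method is conservative. This is true throughout the range where TCI fails.

\begin{theorem}\label{t3}
Along any sequence of null distributions with $\liminf\tr\Lambda/(n\lambda_1)>0$, the $p$-value of the sample method tends to $1$ in probability.
\end{theorem}

They also found the soft method conservative in all their simulations, which used spiked covariances with $n=100$. This does not persist as $n$ and $d$ grow together.

\begin{theorem}\label{t4}
For every $c>0$ there is $v_0$ such that the following holds for all $v\ge v_0$. Let $\Lambda=\mathrm{diag}(v,1,\dots,1)$ and $d/n\to c$. Let $\hat\sigma_N^2\to1$ in probability, and let $\tau\ge0$ depend on the data in any way. Then the $p$-value based on (\ref{soft}) tends to $0$ in probability under the null hypothesis.
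\end{theorem}

The theorem covers the usual median absolute deviation estimate of $\sigma_N$ when $\mu=0$. The obstacle is that one threshold has two tasks. Removing the bias of a large sample eigenvalue needs $\tau\approx c$, while removing the noise eigenvalues needs $\tau\approx c+2\sqrt c$. A small $\tau$ inflates the trace and a large $\tau$ shrinks the spike, and either error lowers $\kappa$.

\section{Discussion}\label{discussion}

We have extended the Theoretical Cluster Index to a formula that holds for every Gaussian null in every dimension. It confirms that the sample method is conservative, and shows that no tuning of the soft method controls type-I error in general.

A valid test is nevertheless available from the rotation principle (Langsrud, 2005; Perry and Owen, 2010). Let $O_1,\dots,O_N$ be independent and uniform on the $n\times n$ orthogonal matrices that fix $(1,\dots,1)^T$. Under the null hypothesis $X,XO_1,\dots,XO_N$ are exchangeable. The rank of the observed index among their indices thus gives a valid $p$-value, without any eigenvalue estimate.

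Our result is of first order. It does not give the fluctuations of the index, which a $p$-value free of simulation would require. It concerns the optimal split, which a local search may miss. The corresponding problem for more than two clusters is not treated here.

\appendix
\section*{Supplementary Material}

\section{Proof of Theorem \ref{t1}}

By invariance take $X=\Lambda^{1/2}G$, where $G$ has independent $N(0,I_n)$ rows $g_j$, and put $Y(u)=\|Xu\|$. For a set $C$ of size $k$ let
\[
u_C=\frac{1_C-(k/n)\mathbf 1}{\sqrt{k(n-k)/n}} .
\]
This is a unit vector, and $Y(u_C)^2$ is the between cluster sum of squares of the split $(C,C^c)$. Write
\[
U_k=\{u_C:|C|=k\},\quad \mathcal U=\bigcup_{0<k<n}U_k,\quad \mathcal B=U_{\lfloor n/2\rfloor},\quad \mathcal K=\{\pm n^{-1/2}\}^n,
\]
and $M(U)=\max_{u\in U}\{Y(u)^2-\tr\Lambda\}/n$.

We use two standard Gaussian estimates. First, $\E\|X\|^2\le C(\tr\Lambda+n\lambda_1)$ for the operator norm. Second, $L$-Lipschitz functions of $G$ have variance at most $L^2$, and the expected maximum of $N$ of them exceeds their largest mean by at most $L\sqrt{2\log N}$. For any set $U$ of unit vectors, $\max_UY$ is $\sqrt{\lambda_1}$-Lipschitz.

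For a finite measure $\rho$ on $[0,\ell]$ put
\[
w(\rho,\ell)=\inf_{\chi\in\mathcal X,\ \ell\chi(0)<1}\Big\{S(\chi)+\iint\frac{\chi(t)}{1-\lambda\chi(t)}\,dt\,d\rho(\lambda)\Big\}.
\]
Then $W_n(\Lambda)=w(\rho_n,\lambda_1)$ with $\rho_n=n^{-1}\sum_j\lambda_j^2\delta_{\lambda_j}$.

Call a sequence of spectra \emph{regular} if it takes fixed values $\ell=\ell_1>\dots>\ell_r>0$, with multiplicities $d_a$ satisfying $d_a/n\to\nu_a\in(0,\infty)$. In that case $\rho_n\to\rho=\sum_a\nu_a\ell_a^2\delta_{\ell_a}$.

\begin{proposition}\label{p1}
For a regular sequence, $\E M(\mathcal K)\to w(\rho,\ell)$.
\end{proposition}

This is a Hopfield ground state formula of the kind cited in the introduction. Section \ref{spin} proves it in the form we need. We now pass from sign vectors to splits, and then from regular spectra to arbitrary ones.

\subsection{Balanced Splits are Optimal}

The next lemma combines the multiple valleys argument of Chatterjee (2009) with the multi-replica maxima of Chen, Panchenko and Subag (2023). Fix an integer $K\ge2$. Let $\mathcal T$ be the set of $K$-tuples from $U_k$ with $|u^i\cdot u^j|\le1/K$ for $i\ne j$, and put
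\[
N(G)=\max_{\mathcal T}\frac1K\sum_{i=1}^KY(u^i),\qquad y_n=\E\max_{U_k}Y .
\]

\begin{lemma}\label{l1}
For a regular sequence, if $k/n$ has a limit in $(0,1)$, then $\E N\ge y_n-o(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $\la\cdot\ra_G$ be the probability measure on $U_k\times S^{d-1}$ whose density with respect to the uniform measure is proportional to $\exp(\beta\sqrt n\,z^TXu)$. Given $\delta>0$, the set where $z^TXu\ge(1-\delta)\max_{U_k}Y$ has uniform measure at least $e^{-C_\delta n}$. So for a large fixed $\beta$, a sample $u$ satisfies $Y(u)\ge y_n-C\delta\sqrt n$ with probability tending to one.

Let $G,G'$ have entrywise correlation $\theta\in(0,1)$, let $u,u'$ be samples from their measures, and put $F(G)=\la uu^T\ra_G$. The Hermite expansion gives
\[
\E(u\cdot u')^2=\sum_{i\ge0}\theta^ia_i,\qquad a_i=\frac{\|\E\nabla^iF\|^2}{i!},\qquad\sum_ia_i\le1,
\]
with Euclidean norms of tensors. Each derivative brings down a factor $\beta\sqrt n\,\Lambda^{1/2}zu^T$ from some replica. Hence $a_i$ is a linear combination, with coefficients depending only on $i$, of terms
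\[
(\beta^2n)^i\,\E\Big\la(u^0\cdot\tilde u^0)^2\prod_{h=1}^i(u^{l_h}\cdot\tilde u^{l'_h})\,(z^{l_h})^T\Lambda\tilde z^{l'_h}\Big\ra ,
\]
where the replicas with a tilde come from an independent copy of $G$. Under $\E\la\cdot\ra$, each $u$ is uniform on $U_k$, and the law of each $z$ is invariant under rotations of every eigenspace of $\Lambda$. So each of the $2i+2$ inner products has $L^{2i+2}$ norm $O(n^{-1/2})$. H\"older's inequality gives $a_i=O(1/n)$ for each $i$. Therefore $\E(u\cdot u')^2\to0$.

Now put $G^i=\sqrt\theta\,G+\sqrt{1-\theta}\,\tilde G^i$ with independent copies $\tilde G^i$, and sample $u^i$ from $\la\cdot\ra_{G^i}$, for $i\le K$. With probability tending to one the tuple lies in $\mathcal T$ and $\|G-G^i\|\le C\sqrt{(1-\theta)n}$ for all $i$. Thus $N(G)\ge y_n-C(\delta+\sqrt{1-\theta})\sqrt n$ with probability tending to one. Let $\delta\to0$ and $\theta\to1$.
\end{proof}

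\begin{lemma}\label{l2}
For a regular sequence, $\E M(\mathcal U)$ and $\E M(\mathcal B)$ both tend to $w(\rho,\ell)$.
\end{lemma}

\begin{proof}
A maximizer of $Y$ over $\mathcal K$, with ties broken at random, is uniform on $\mathcal K$. After changing $O_P(\sqrt n)$ signs it has $\lfloor n/2\rfloor$ positive entries, so its distance from $\mathcal B$ tends to zero. Hence $\E M(\mathcal B)\ge\E M(\mathcal K)-o(1)$. It remains to show $\E M(\mathcal U)\le\E M(\mathcal K)+o(1)$.

Choose $k$ to maximize $y_n$. There are fewer than $n$ sizes, so $\E M(\mathcal U)=(y_n^2-\tr\Lambda)/n+o(1)$. We may assume that $k/n$ converges. If the limit is $0$ or $1$, then $\log|U_k|=o(n)$ and $y_n\le\sqrt{\tr\Lambda}+o(\sqrt n)$. This suffices, because $\E M(\mathcal K)\ge0$.

Otherwise put $m=2k/n-1$ and $b=\sqrt{1-m^2}$, so that $b$ is bounded away from zero. The Gram matrix of a tuple in $\mathcal T$ has norm at most $2$. Consequently
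\[
\Big\|\frac1K\sum_iu^i\Big\|\le\sqrt{2/K},\qquad N\text{ is }\sqrt{2\lambda_1/K}\text{-Lipschitz}.
\]
For $\eta\in\{\pm1\}^n$ let $N_\eta=N(G\,\mathrm{diag}(\eta))$, which has the law of $N$. By Lemma \ref{l1},
\begin{equation}\label{minN}
\E\min_\eta N_\eta\ge y_n-C\sqrt{n/K}-o(\sqrt n).
\end{equation}

Choose $\eta$ so that $\eta/\sqrt n$ attains $Y_*=\max_{\mathcal K}Y$, and let $(u^i)$ attain $N_\eta$. For $|C|=k$ we have $m\mathbf 1+b\sqrt n\,u_C=2\cdot1_C-\mathbf 1$. So, with $\circ$ the entrywise product, every vector $m\eta/\sqrt n+b\,\eta\circ u^i$ belongs to $\mathcal K$. Expanding $Y^2$ at these vectors and averaging over $i$ gives
\[
Y_*^2\ge m^2Y_*^2+b^2N_\eta^2-2b\sqrt{2/K}\,\|X\|^2 .
\]
Since $1-m^2=b^2$, (\ref{minN}) yields $\E Y_*^2\ge y_n^2-Cn/\sqrt K-o(n)$. Let $K\to\infty$.
\end{proof}

\subsection{General Eigenvalues}\label{general}

Substituting $(c\gamma_l,\Delta_l/c^2)$ in (\ref{S}) shows that $S(c\chi)=S(\chi)/c$, and hence $W_n(c\Lambda)=cW_n(\Lambda)$. Taking $k=0$ and $\gamma_0=0$, and using concavity for the second inequality, we get
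\begin{equation}\label{Slow}
S(\chi)\ge\frac2{\pi\chi(0)},\qquad\int_0^1\chi\ge\frac{\chi(0)}2 .
\end{equation}
In particular $w(\rho,\ell)\ge2\ell/\pi$, and $w(\rho,\ell)>0$ unless $(\rho,\ell)=(0,0)$.

\begin{lemma}\label{l3}
If $\rho_n\to\rho$ weakly and $\ell_n\to\ell$, with $(\rho,\ell)\ne(0,0)$, then $w(\rho_n,\ell_n)\to w(\rho,\ell)$.
\end{lemma}

\begin{proof}
A fixed admissible $\chi$ gives upper semicontinuity. For the converse we may assume that $w(\rho_n,\ell_n)$ is bounded. Let $\chi_n$ be nearly optimal. Then $\chi_n(0)$ is bounded, by the constraint if $\ell>0$ and by (\ref{Slow}) if $\rho\ne0$. Put $\tilde\chi_n=(1-\eps)\chi_n$. For large $n$ we have $\lambda\tilde\chi_n\le1-\eps/2$ on a fixed neighborhood of $[0,\ell]$. There the functions $\lambda\mapsto\int\tilde\chi_n/(1-\lambda\tilde\chi_n)\,dt$ are bounded and equicontinuous, so their integrals against $\rho$ and $\rho_n$ differ by $o(1)$. As $S(\tilde\chi_n)=S(\chi_n)/(1-\eps)$, we obtain $(1-\eps)w(\rho,\ell)\le\liminf w(\rho_n,\ell_n)$.
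\end{proof}

It is enough to prove Theorem \ref{t1} along a subsequence of an arbitrary sequence of null distributions. Rescale so that $\max(\lambda_1,s)=1$. By compactness assume that $\rho_n\to\rho$ and $\lambda_1\to\ell$; then $(\rho,\ell)\ne(0,0)$. We claim that
\begin{equation}\label{claim}
\E M(U)\to w(\rho,\ell)\qquad\text{for }U=\mathcal U,\ \mathcal B,\ \mathcal K.
\end{equation}
Fix a small $\delta>0$. We make the spectrum regular in three steps.

\emph{Step 1: small eigenvalues.} Put $\xi_j(u)=(g_j\cdot u)^2-1$ and $\beta=\delta^{-1/3}$. Since $|U|\le2^n$, the quantity
\[
\frac1{\beta n}\log\sum_{u\in U}\exp\Big\{\beta\sum_j\lambda_j\xi_j(u)\Big\}
\]
is within $(\log2)/\beta$ of $M(U)$. We apply Lindeberg's method. For each $j$ with $\lambda_j\le\delta$, replace $\xi_j(u)$ by $u^T\Omega_ju$, where the $\Omega_j$ are independent copies of $\Omega$. Both processes are centered with covariance $2(u\cdot u')^2$.

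Let $\xi$ be either process, let $\la\cdot\ra$ be the Gibbs measure without term $j$, and put $\varphi(\theta)=\log\la e^{\theta\xi}\ra$. Then $\E\varphi'(0)$ and $\E\varphi''(0)$ are the same in the two cases. For $0\le\theta\le1/16$,
\[
\E|\varphi'''(\theta)|\le8\,\E\big[\la|\xi|^3e^{\theta\xi}\ra\la e^{-\theta\xi}\ra\big]\le C .
\]
So $\E M(U)$ changes by at most $C/\beta+C\beta^2n^{-1}\sum_{\lambda_j\le\delta}\lambda_j^3\le C\delta^{1/3}$. The resulting model depends on the small eigenvalues only through $V=\sum_{\lambda_j\le\delta}\lambda_j^2$. We may therefore replace them by $\lceil V/\delta^2\rceil$ copies of $\delta$, at a cost of $C\delta^{1/3}+o(1)$.

\emph{Step 2: rounding.} At most $n/\delta^2$ eigenvalues exceed $\delta$. Round them up to multiples of $\delta^3$. By the operator norm bound this changes $\E M(U)$ by at most $C\delta$. Only finitely many values now occur. Along a subsequence the set of values is fixed, and each multiplicity divided by $n$ converges, possibly to zero.

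\emph{Step 3: outliers.} We add $D=\lceil\eps n\rceil$ further copies of a value $\lambda$ that already occurs. Let $\Gamma$ consist of one old row of $G$ with this value and the $D$ new rows. For a unit vector $e\in\mathbb R^{D+1}$, let $Y_e$ be the old maximum of $Y$ over $U$, with that row replaced by $e^T\Gamma$. Each $Y_e$ has the law of the old maximum, and the new maximum equals $\sup_eY_e$. Moreover $|Y_e-Y_{e'}|\le\sqrt\lambda\,\|\Gamma\|\,\|e-e'\|$. An $\eps$-net of at most $(3/\eps)^{D+1}$ points shows that the expected maximum increases by at most $C\sqrt{n\eps\log(1/\eps)}$ for large $n$. Hence $\E M(U)$ changes by at most $C_\delta\sqrt{\eps\log(1/\eps)}$. Do this for each value, with $\eps=\eps(\delta)$ so small that the total change, and the mass added to $\rho_n$, are at most $\delta$.

The spectrum is now regular, and its limit $(\rho^\delta,\ell^\delta)$ tends to $(\rho,\ell)$ as $\delta\to0$. Proposition \ref{p1} and Lemmas \ref{l2} and \ref{l3} give (\ref{claim}).

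Return to the original spectrum. The Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}M(U)\le4n^{-2}\,\E\|\Lambda G\|^2\le Cn^{-2}(\tr\Lambda^2+n\lambda_1^2)\le C/n .
\]
So $M(U)/W_n(\Lambda)\to1$ in probability. Let $(n-1)T$ be the total sum of squares. Then $\E T=\tr\Lambda$ and $\operatorname{Var}T=2\tr\Lambda^2/(n-1)$. Thus $T-\tr\Lambda=O_P(1)$ and $T/\tr\Lambda\to1$. For $U=\mathcal U$ or $\mathcal B$, the corresponding index satisfies
\[
1-\CI-\frac1{n-1}=\frac{nM(U)+\tr\Lambda-T}{(n-1)T}=(1+o_P(1))\frac{W_n(\Lambda)}{\tr\Lambda}.
\]
This proves Theorem \ref{t1}. \qed

\section{Proofs of Theorems \ref{t2}--\ref{t4}}

\begin{proof}[Proof of Theorem \ref{t2}]
Two values of $w$ can be read from (\ref{claim}) and homogeneity. When $d=1$, the best balanced split is at the median, and $\E M(\mathcal B)\to\lambda_1(\E|Z|)^2$. Hence $w(0,y)=2y/\pi$. When $\lambda_1\to0$ with $s$ fixed, Step 1 shows that $\E M(\mathcal K)\to2P_*s$. Hence $w(s^2\delta_0,0)=2P_*s$.

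Clearly $W_n$ is at least $w(0,\lambda_1)$ and at least $w(s^2\delta_0,0)$. For $y>\lambda_1$, choose $\chi$ nearly optimal for $w(0,y)$. Then $\chi<1/y$, so $\chi/(1-\lambda_j\chi)\le1/(y-\lambda_j)$. This gives the middle inequality of (a), and $y=\lambda_1+s\sqrt{\pi/2}$ gives the last. Part (b) follows from Lemma \ref{l3}. For (c), Theorem \ref{t1} gives
\[
\frac{1-\CI}{1-\TCI}=\frac\pi2\,\frac{\tr\Lambda}{(n-1)\lambda_1}+(1+o_P(1))\frac{\pi W_n}{2\lambda_1}.
\]
Apply (a) together with $s^2/\lambda_1^2\le\tr\Lambda/(n\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write the sample covariance matrix in the eigenbasis of $\Sigma$. Let $D$ be its diagonal, $Q$ the sum of its squared off-diagonal entries, and $\tilde\Lambda$ its spectrum. Let $\chi$ be admissible for $\tilde\Lambda$. The eigenvalues majorize the diagonal, so $\chi$ is admissible for $D$. Also
\[
\frac{\lambda^2\chi}{1-\lambda\chi}=\lambda^2\chi+\frac{\lambda^3\chi^2}{1-\lambda\chi},
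\]
and the last term is convex in $\lambda$. Hence the functional in (\ref{W}) for $\tilde\Lambda$ exceeds that for $D$ by at least $(Q/n)\int\chi$. Along a minimizing sequence, (\ref{Slow}) gives $\liminf\int\chi\ge1/(\pi W_n(\tilde\Lambda))$. It follows that
\[
W_n(\tilde\Lambda)^2\ge W_n(D)^2+\frac Q{\pi n}.
\]

Each $D_j/\lambda_j$ has the law $\chi^2_{n-1}/n$. Since $W_n$ is monotone in each eigenvalue, Lemma \ref{l3} applied to the values $\min(D_j,\lambda_j)$ gives $W_n(D)\ge(1-o_P(1))W_n(\Lambda)$. Next, $Q=\sum_{i\ne j}D_iD_jr_{ij}^2$. The sample correlations $r_{ij}$, $i<j$, are pairwise independent and independent of $D$, with $\E r_{ij}^2=1/(n-1)$ and $\E r_{ij}^4=O(n^{-2})$. By hypothesis $\tr\Lambda^2=o((\tr\Lambda)^2)$, so Chebyshev's inequality gives $Q=(1+o_P(1))(\tr\Lambda)^2/n$.

Finally, $W_n(\Lambda)\le C\tr\Lambda/n$ by Theorem \ref{t2}(a) and the hypothesis, and $\tr\tilde\Lambda/\tr\Lambda\to1$. So the second line of (\ref{crit}) applies.
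\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $b=(1+\sqrt c)^2$ and $v\ge4b$. By Baik and Silverstein (2006), $\tilde\lambda_1\to v+cv/(v-1)$ and $\tilde\lambda_2\to b$. Put $\tau_0=c+\sqrt c$. The Marchenko--Pastur law has upper edge $b>\tau_0+1$, so $n^{-1}\sum_j(\tilde\lambda_j-\tau_0-\hat\sigma_N^2)_+$ converges to some $e_0>0$ that depends only on $c$. Hence $t=\tr\hat\Lambda/n$ is always at least $c-o_P(1)$, and is at least $c+e_0-o_P(1)$ when $\tau\le\tau_0$.

Apply Theorem \ref{t2}(a) to $\hat\Lambda$ with $y=\max(\tilde\lambda_1-\tau,v/2)+n^{-1/2}$. The term $j=1$ is $O_P(n^{-1/2})$, and $\hat\lambda_j\le b+o_P(1)$ for $j\ge2$. Thus $\kappa(\hat\Lambda)\le2y/(\pi t)+4b/v+o_P(1)$. Separating the cases $\tau>\tau_0$ and $\tau\le\tau_0$,
\[
\kappa(\hat\Lambda)\le\frac2\pi\max\Big\{\frac{v-\sqrt c+c/(v-1)}c,\ \frac{v+2c}{c+e_0}\Big\}+\frac{4b}v+o_P(1).
\]
For all large $v$ the constant on the right is less than $2v/(\pi c)$, while $\kappa(\Lambda)\ge2v/(\pi c)-o(1)$. So the first line of (\ref{crit}) applies.
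\end{proof}

\section{Proof of Proposition \ref{p1}}\label{spin}

We use a perceptron formula. For one potential it is due to OpenAI (2026b); see Chen and Mourrat (2026) for extensions. We need several potentials and include a proof. It follows the contact point method of Mourrat (2021), the cavity scheme of Aizenman et al.\ (2003), and the self-consistency and convexity arguments of Chen and Mourrat (2023) and Chen, Issa and Mourrat (2026).

\subsection{Cascades}

A \emph{path} is a nondecreasing function $q:[0,1)\to[0,\infty)$. The set $\mathcal Q$ of paths with values in $[0,1]$ is compact in $L^1$. A step path equals $q_l$ on $[\zeta_l,\zeta_{l+1})$, where $0=\zeta_0<\dots<\zeta_{k+1}=1$. For $\bar q\ge q_k$ put
\[
B_f(q,\bar q)=T_{\zeta_0,q_0}T_{\zeta_1,q_1-q_0}\cdots T_{\zeta_k,q_k-q_{k-1}}T_{1,\bar q-q_k}f(0),
\]
and define
\[
P_f(p)=B_f(p,1),\qquad A(q)=B_{\log\cosh}(q,\bar q)-\frac{\bar q}2,\qquad I(p)=\sup_{q\text{ step}}\Big\{A(q)+\frac12\int pq\Big\}.
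\]
The value $A(q)$ does not depend on $\bar q$. The function $I$ is nondecreasing and lower semicontinuous.

Consider the Ruelle cascade with weights $(w_\alpha)$, in which two samples have common depth $\alpha^1\wedge\alpha^2=l$ with probability $\zeta_{l+1}-\zeta_l$. A \emph{field} with parameters $(q,\bar q)$ is $y=V^q(\alpha)+\sqrt{\bar q-q_k}\,Z$. Here $V^q$ is centered Gaussian with covariance $q_{\alpha\wedge\alpha'}$, and $Z$ is resampled in each replica. Facts (F1)--(F3) are standard; see Panchenko (2013, Chapters 1--4) and Auffinger and Chen (2015). In them the functions $f$ are smooth, with $f'$ and $f''$ bounded.

\begin{itemize}
\item[(F1)] For independent fields $y_e$, we have $\E\log\la\exp\sum_ef_e(y_e)\ra=\sum_eB_{f_e}(q_e,\bar q_e)$.

\item[(F2)] Tilting the cascade by a function of independent fields does not change the averaged law of the array $(\alpha^i\wedge\alpha^j)$. Under the tilt in (F1), given this array, the fields are independent and each single replica has a fixed law. The conditional mean of $f'(y^1)f'(y^2)$ on $\{\alpha^1\wedge\alpha^2=l\}$ is $m_l=\E\Phi_x(q_l,X_{q_l})^2$. Here $\zeta(t)$ is the distribution function of $q$, $B$ is a Brownian motion, and
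\[
\Phi_t+\tfrac12(\Phi_{xx}+\zeta\Phi_x^2)=0,\quad\Phi(\bar q,\cdot)=f,\qquad dX=\zeta\Phi_x\,dt+dB,\quad X_0=0 .
\]
The process $\Phi_x(t,X_t)$ is a bounded martingale and $\Phi_{xx}$ is bounded, so $0\le m_{l+1}-m_l\le C_f(q_{l+1}-q_l)$. Also $\partial B_f/\partial q_l=-\frac12(\zeta_{l+1}-\zeta_l)m_l$.

\item[(F3)] Suppose that overlap arrays asymptotically satisfy the Ghirlanda--Guerra identities. Along a subsequence, the overlap converges in law, with quantile function $p\in\mathcal Q$. The off-diagonal array then has the same limit law as $(p^h_{\alpha^i\wedge\alpha^j})$ as $h\to\infty$, for any step paths $p^h\to p$ in $\mathcal Q$. Moreover, expected log-averages as in (F1), and tilted averages of bounded continuous functions, are continuous in the law of the bounded covariance arrays of the Gaussian processes involved.

\item[(F4)] $A$ is concave on the step paths of each grid (Chen, Issa and Mourrat, 2026).
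\end{itemize}

Here is a short verification of (F4). For $f=\log\cosh$, the function $\Phi_x$ is odd and increasing in $x$. The comparison principle on $x>0$ shows that $\Phi_x$ increases there with $\zeta$, and then $|X_t|$ increases stochastically with $\zeta$. Raising one $q_j$ with $j\ne l$ lowers $\zeta$, hence lowers $m_l$. Raising all the $q_j$ equally amounts to a random symmetric start $X_0$, hence raises $m_l$. So the symmetric matrix $-\nabla^2A$ has nonpositive off-diagonal entries and nonnegative row sums, and is positive semidefinite.

By (F2), $P_f$ extends to a Lipschitz function on $\mathcal Q$. Since the $m_l$ are nonnegative and nondecreasing,
\begin{equation}\label{mono}
P_f(p')\le P_f(p)\quad\text{whenever}\quad\int_t^1p'\ge\int_t^1p\ \text{ for all }t .
\end{equation}

Let $f_1,\dots,f_r$ be smooth, with compactly supported derivatives. Take independent Poisson$(n\nu_a)$ numbers of indices $j$ of type $a_j=a$. For $\sigma\in\{\pm1\}^n$ put
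\[
y_j(\sigma)=\frac{g_j\cdot\sigma}{\sqrt n},\qquad H(\sigma)=\sum_jf_{a_j}(y_j(\sigma)),\qquad Z_n=2^{-n}\sum_\sigma e^{H(\sigma)},
\]
and let $P=\sum_a\nu_aP_{f_a}$.

\begin{proposition}\label{p2}
$n^{-1}\E\log Z_n\to\inf_{p\in\mathcal Q}\{I(p)+P(p)\}$.
\end{proposition}

Write $R_{ij}=\sigma^i\cdot\sigma^j/n$. Both bounds use the perturbation $h^x=s_n\sum_{b\ge1}2^{-b}x_bh_b$, where $s_n=n^{2/5}$, $x_b\in[0,2]$, and the $h_b(\sigma)$ are independent centered Gaussian processes with covariance $R_{12}^b$. It changes $n^{-1}\E\log Z_n$ by $O(s_n^2/n)=o(1)$.

\subsection{Upper Bound}

Approximating from below, we may fix a step path $p$ with $p_k<1$. Let $H_t$ be $H$ with intensities $tn\nu_a$. For $q$ on the grid of $p$, and independent copies $V_i^q$ of $V^q$, put
\[
F_n(t,q,x)=\frac1n\E\log\sum_\alpha w_\alpha2^{-n}\sum_\sigma\exp\Big\{H_t(\sigma)+\sum_i\sigma_iV_i^q(\alpha)+h^x(\sigma)\Big\}-\frac{q_k}2 .
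\]
Then $F_n(0,q,0)=A(q)$. Given $\eps>0$, maximize
\[
F_n(t,q,x)+\frac12\int pq-t\{P(p)+\eps\}-\sum_b4^{-b}(x_b-1)^2
\]
over $t\in[0,1]$, $q$ and $x\in[0,2]^{\mathbb N}$. For $1$-Lipschitz $f$ we have $T_{\zeta,\Delta}f\le f+\sqrt\Delta+\zeta\Delta/2$, so $A(q)\le(k+1)\sqrt{q_k}-\frac12\int q$. Also $F_n\le A(q)+C$. Since $p_k<1$, a maximizer $(t_n,q_n,x_n)$ exists and $q_n$ is bounded.

If $t_n=0$ for all large $n$, comparison with $t=1$, $q=0$, $x_b=1$ gives
\[
\limsup n^{-1}\E\log Z_n\le I(p)+P(p)+\eps,
\]
as required. Suppose instead that $t_n>0$ along a subsequence.

Integration by parts gives $|\partial_{x_b}F_n|\le4^{1-b}s_n^2/n$, so $x_{n,b}\to1$ uniformly in $b$. By maximality, for $|y|\le1/2$,
\begin{equation}\label{second}
F_n(t_n,q_n,x_n+ye_b)-F_n(t_n,q_n,x_n)-y\,\partial_{x_b}F_n(t_n,q_n,x_n)\le4^{-b}y^2 .
\end{equation}
The logarithm defining $F_n$ is convex in $x_b$ and has variance $O(n)$. Indeed, given $H_t$, $h^x$ and the root level of the $V_i^q$, its variance is $O(1)$ by the scaling property of the cascade. The Gaussian and Poisson Poincar\'e inequalities control the rest.

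Letting $y\to0$ in (\ref{second}) gives $\E\la(h_b-\la h_b\ra)^2\ra=O(n/s_n^2)$. Using convexity and (\ref{second}) with $y=\pm n^{-1/4}$ gives $\E|\la h_b\ra-\E\la h_b\ra|=O(n^{3/4}/s_n)$. Hence $\E\la|h_b-\E\la h_b\ra|\ra=o(s_n)$, and integration by parts yields the Ghirlanda--Guerra identities for $R$ in the limit. Let $p'$ be the path given by (F3). Maximality in $t$ implies
\begin{equation}\label{contra}
P(p)+\eps\le\partial_tF_n=\sum_a\nu_a\E\log\la e^{f_a(g\cdot\sigma/\sqrt n)}\ra\to P(p'),
\end{equation}
where $g$ is a fresh Gaussian vector. Maximality in the direction $q+y1_{[\zeta_l,1)}$, $y>0$, implies
\[
\E\la R_{12}1\{\alpha^1\wedge\alpha^2\ge l\}\ra\ge\int_{\zeta_l}^1p .
\]
The event here has probability $1-\zeta_l$, by (F2). So $\int_t^1p'\ge\int_t^1p$ at the grid points. This extends to all $t$, because the left side is concave and the right side is affine between grid points. Now (\ref{mono}) contradicts (\ref{contra}).

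\subsection{Lower Bound}

Include the perturbation, with $x\in[1,2]^{\mathbb N}$, and put $D_n=\E\log Z_{n+1}-\E\log Z_n$. Write a configuration of the larger system as $(\sigma,\epsilon)$. Separate its indices into Poisson$(n\nu_a)$ old ones $j$ and Poisson$(\nu_a)$ new ones $e$. For an old index, $y_j$ becomes $(\sqrt n\,y_j+\epsilon g_j^0)/\sqrt{n+1}$ with fresh $g_j^0\sim N(0,1)$. Suppressing the types, Taylor's formula shows that the Hamiltonian gains
\[
\epsilon z(\sigma)+c(\sigma)+\sum_ef(y_e(\sigma))+\omega(\sigma),
\]
where
\[
z=\frac1{\sqrt n}\sum_jf'(y_j)g_j^0,\qquad c=\frac1{2n}\sum_j\{f''(y_j)-y_jf'(y_j)\},\qquad\omega=\frac1{2n}\sum_jf''(y_j)\{(g_j^0)^2-1\}.
\]
The supremum of the error has expectation $O(n^{-1/2})$, since $f'$ has compact support.

Let $\la\cdot\ra$ refer to the smaller system. We have $\E\la\omega^2\ra=O(1/n)$ and $\E\la\cosh^2z\ra=O(1)$, and $\sup|\omega|$ is bounded in $L^2$. So $\omega$ may be dropped. The covariances of the two perturbations differ by $O(s_n^2/n)$, so Gaussian interpolation allows us to identify them. Thus, uniformly in $x$,
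\begin{equation}\label{cavity}
D_n=\E\log\Big\la\cosh z\,\exp\Big\{c+\sum_ef(y_e)\Big\}\Big\ra+o(1).
\end{equation}
Up to $o(1)$, averages of bounded functions in the larger system are also given by the corresponding tilt of $\la\cdot\ra$.

Average over $x$ and apply Theorem 3.2 and Lemma 3.3 of Panchenko (2013). This gives parameters $x_n$ and a subsequence along which the Ghirlanda--Guerra identities hold asymptotically and $\lim D_n\le\liminf n^{-1}\E\log Z_n$. Let $p$ and $p^h$ be as in (F3).

The covariance of $z$ is $\hat R_{ii'}=n^{-1}\sum_jf'(y_j(\sigma^i))f'(y_j(\sigma^{i'}))$. Expand a joint moment of the arrays $R$, $\hat R$ and $c(\sigma^i)$ as a sum over indices $j$. Repeated indices contribute $O(1/n)$. By Mecke's formula for Poisson processes, the rest is an average under $\la\cdot\ra$ tilted by finitely many fresh indices. By (F3), its limit may be computed in the cascades with paths $p^h$. By (F2), it is there the same moment of the arrays
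\[
R_{ii'}=p^h_{\alpha^i\wedge\alpha^{i'}},\quad\hat R_{ii'}=q^h_{\alpha^i\wedge\alpha^{i'}}\quad(i\ne i'),\qquad\hat R_{ii}=\bar q^h,\qquad c(\sigma^i)=c^h .
\]
Here $q^h_l$ is the sum over $a$ of $\nu_a$ times the number $m_l$ of $(f_a,p^h)$, and
\[
\bar q^h=\sum_a\nu_a\E\la f_a'(y)^2\ra,\qquad c^h=\frac12\sum_a\nu_a\E\la f_a''(y)-yf_a'(y)\ra=\frac12\int p^hq^h-\frac{\bar q^h}2 .
\]
These averages are in the cascade tilted by $e^{f_a(y)}$, and the last equality is Gaussian integration by parts. The limiting arrays are bounded, so their moments determine their law. From (\ref{cavity}), (F1) and (F3),
\begin{equation}\label{limD}
\lim_nD_n=\lim_h\Big\{A(q^h)+\frac12\int p^hq^h+P(p^h)\Big\}.
\end{equation}

Let $r^h$ be the path of the numbers $m_l$ of $(\log\cosh,q^h)$. By (F2) and (F4),
\[
I(r^h)=A(q^h)+\frac12\int r^hq^h .
\]
The $n+1$ spins are exchangeable, so in the larger system $\E\la(\epsilon^1\epsilon^2-R_{12})\phi(R_{12})\ra\to0$ for continuous $\phi$. Passing to the cascades, this says that $\int(r^h-p^h)\phi(p^h)\to0$. By (F2), $r^h=\psi_h(p^h)$ for uniformly bounded and uniformly Lipschitz functions $\psi_h$. Any subsequential limit $\psi$ therefore satisfies $\psi(p)=p$ almost everywhere, so $r^h\to p$ in $L^1$. The $q^h$ are uniformly bounded and $I$ is lower semicontinuous. Hence (\ref{limD}) is at least $I(p)+P(p)$, which proves Proposition \ref{p2}. \qed

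\subsection{Zero Temperature}

Fix $\beta>0$ and put $\chi_p(t)=\beta\int_0^1\{1-\max(p(u),t)\}\,du$. The map $p\mapsto\chi_p$ takes $\mathcal Q$ onto the $\beta$-Lipschitz members of $\mathcal X$. Also $\chi_p^\circ(\beta\zeta)=\beta(1-\int_\zeta^1p)$ for $\zeta\le1$, and $\chi_p^\circ(\gamma)=\gamma$ for $\gamma\ge\beta$.

Substitute $\gamma_l=\beta\zeta_l$ and $\Delta_l=(q_l-q_{l-1})/\beta^2$, with $q_{-1}=0$. Then $2I(p)/\beta$ becomes the supremum (\ref{S}), restricted to $\gamma_l<\beta$ and with $|x|$ replaced by $L(x)=\beta^{-1}\log\cosh\beta x$. Levels $\gamma\ge\beta$ would add nothing, because $L''+\gamma L'^2\le\gamma$ implies $T_{\gamma,\Delta}L\le L+\gamma\Delta/2$. Since $0\le|x|-L(x)\le(\log2)/\beta$,
\begin{equation}\label{SI}
\frac2\beta I(p)\le S(\chi_p)\le\frac2\beta I(p)+\frac{2\log2}\beta .
\end{equation}

Put $J(\chi)=\sum_a\nu_a\int_0^1\ell_a/(1-\ell_a\chi)\,dt$ if $\ell\chi(0)<1$, and $J(\chi)=\infty$ otherwise. For a step path $p$ and $f(y)=\beta\lambda y^2/2$ with $\lambda\chi_p(0)<1$, the solution $\Phi$ in (F2) is quadratic, with $\Phi_{xx}=\beta\lambda/(1-\lambda\chi_p(t))$. Hence
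\[
P_f(p)=\frac\beta2\int_0^1\frac{\lambda\,dt}{1-\lambda\chi_p(t)} .
\]
This tends to infinity as $\lambda\uparrow1/\chi_p(0)$, because $\chi_p$ is Lipschitz.

Choose smooth functions $0\le\phi_K(y)\le y^2$ that increase with $K$, equal $y^2$ for $|y|\le K$, and have compactly supported derivatives. Let $P^K$ be $P$ for the potentials $f_a=\beta\ell_a\phi_K/2$. Monotone convergence gives $2P^K(p)/\beta\uparrow J(\chi_p)$ for step paths. Approximating from above by step paths and using (\ref{mono}) extends this to all $p\in\mathcal Q$. By compactness and lower semicontinuity,
\begin{equation}\label{dini}
\lim_{K\to\infty}\frac2\beta\inf_p\{I(p)+P^K(p)\}=\inf_p\Big\{\frac2\beta I(p)+J(\chi_p)\Big\}.
\end{equation}

Finally, for the regular spectrum let $E_n=\max_\sigma n^{-1}\sum_j\lambda_jy_j(\sigma)^2$, and let $E_n^K\le E_n$ be the same maximum with $\phi_K(y_j)$ in place of $y_j^2$. Let $G_a$ be the block of rows with eigenvalue $\ell_a$. A maximizer $\sigma^*$ for $E_n$ can be chosen as a function of the matrices $G_a^TG_a$. Then $G_a\sigma^*$ has a rotation invariant law, and its norm is at most $\sqrt n\,\|G_a\|$. So $\E\sum_jy_j(\sigma^*)^4\le Cn$, and $\E(E_n-E_n^K)\le C/K^2$.

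The potentials are bounded, so replacing the Poisson counts by the $d_a$ changes $\E\log Z_n$ by $o(n)$. Thus $\E E_n^K$ is within $(2\log2)/\beta+o(1)$ of $2(\beta n)^{-1}\E\log Z_n$. Let $n\to\infty$, then $K\to\infty$, then $\beta\to\infty$. Proposition \ref{p2}, (\ref{dini}) and (\ref{SI}) give
\[
\E E_n\to\inf_{\chi\in\mathcal X}\{S(\chi)+J(\chi)\}=w(\rho,\ell)+\sum_a\nu_a\ell_a .
\]
Since $M(\mathcal K)=E_n-\tr\Lambda/n$, Proposition \ref{p1} follows. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M., R. Sims, and S. L. Starr (2003). Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Physical Review B} 68, 214403.

Ali, A., J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, and J.-C. Mourrat (2026). Free energy of the Hopfield model. arXiv:2611.03306.

Auffinger, A. and W.-K. Chen (2015). The Parisi formula has a unique minimizer. \emph{Communications in Mathematical Physics} 335, 1429--1444.

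Baik, J. and J. W. Silverstein (2006). Eigenvalues of large sample covariance matrices of spiked population models. \emph{Journal of Multivariate Analysis} 97, 1382--1408.

Camilli, F., P. Contucci, and E. Mingione (2026). The solution of the Hopfield model with Gaussian patterns. arXiv:2610.32618.

Chakravarti, P., S. Balakrishnan, and L. Wasserman (2019). Gaussian mixture clustering using relative tests of fit. arXiv:1910.02566.

Chatterjee, S. (2009). Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.

Chen, H.-B., V. Issa, and J.-C. Mourrat (2026). Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv:2606.16636.

Chen, H.-B. and J.-C. Mourrat (2023). On the free energy of vector spin glasses with non-convex interactions. arXiv:2311.08980.

Chen, H.-B. and J.-C. Mourrat (2026). On Hamilton--Jacobi equations and perceptron models. arXiv:2611.20870.

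Chen, W.-K., D. Panchenko, and E. Subag (2023). Generalized TAP free energy. \emph{Communications on Pure and Applied Mathematics} 76, 1329--1415.

Flury, B. (1990). Principal points. \emph{Biometrika} 77, 33--41.

Gou, Y. and C. Long (2026). The optimal three-point quantizer of the standard Gaussian. arXiv:2611.36858.

Huang, H., Y. Liu, M. Yuan, and J. S. Marron (2015). Statistical significance of clustering using soft thresholding. \emph{Journal of Computational and Graphical Statistics} 24, 975--993. arXiv:1305.5879.

Keefe, T. H. and J. S. Marron (2023). Powerful significance testing for unbalanced clusters. arXiv:2308.13079.

Kimes, P. K., Y. Liu, D. N. Hayes, and J. S. Marron (2017). Statistical significance for hierarchical clustering. \emph{Biometrics} 73, 811--821.

Langsrud, \O. (2005). Rotation tests. \emph{Statistics and Computing} 15, 53--60.

Liu, Y., D. N. Hayes, A. Nobel, and J. S. Marron (2008). Statistical significance of clustering for high-dimension, low-sample size data. \emph{Journal of the American Statistical Association} 103, 1281--1293.

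Mourrat, J.-C. (2021). Nonconvex interactions in mean-field spin glass models. \emph{Probability and Mathematical Physics} 2, 281--339.

OpenAI (2026a). All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math.

OpenAI (2026b). The free energy of the Ising random perceptron. Preprint, github.com/openai/math.

OpenAI (2026c). The spherical perceptron with bi-orthogonally invariant disorder. Preprint, github.com/openai/math.

Panchenko, D. (2013). \emph{The Sherrington--Kirkpatrick Model}. Springer.

Perry, P. O. and A. B. Owen (2010). A rotation test to verify latent structure. \emph{Journal of Machine Learning Research} 11, 603--624.

Talagrand, M. (2006). The Parisi formula. \emph{Annals of Mathematics} 163, 221--263.

\endgroup
\end{document}
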